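\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The Tent Map and Galois Groups]
{The Tent Map and Galois Groups \\ of Quadratic Periodic Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Bousch and of Lau and Schleicher: the
polynomial whose roots are the points of exact period $n$ of $z^2+c$ is
irreducible over $\C(c)$, and its Galois group contains every permutation
that commutes with the dynamics.

Irreducibility comes from a descent on the periodic points of the tent map,
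based on a parity count of real roots and on the fact that $2^n-1$ and $2^n+1$
are coprime (Sections~\ref{Sec:Tent} and \ref{Sec:Irreducible}). This part uses
no complex dynamics. The Galois group then follows from Fatou's theorem on
parabolic basins (Section~\ref{Sec:Galois}). The Mandelbrot set, external rays
and transversality theorems are not needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When the parameter $c$ travels around a loop, the points of period $n$ of
$p_c(z)=z^2+c$ are permuted, and the permutation commutes with $p_c$. Every
permutation with this property occurs. This was proved by Bousch \cite{Bo} and
by Lau and Schleicher \cite{LS}, and it is the theorem to which the study of
internal addresses in \cite{Sch} leads (Theorems~7.1 and 7.3 there). We prove it
as Theorem~\ref{Thm:Main}. The hard part is that the curve of points of period
$n$ is irreducible.

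The proofs known to us are of two kinds. The algebraic ones, by Bousch \cite{Bo}
and Morton \cite{Mo1,Mo2}, combine computations at $c=\infty$ with the
non-degeneracy of all bifurcations of period $n$, a transversality result that
goes back to Douady and Hubbard \cite{DH}; see the account in
\cite[Section~2]{DK}. The dynamical ones \cite{LS,Sch} construct loops around
roots of hyperbolic components of the Mandelbrot set. Buff and Tan Lei \cite{BT}
shortened their combinatorial part considerably (see also \cite{GO}), but the
argument still rests on the landing theorems for dynamic and parameter rays.

Our proof needs neither transversality nor rays. At $c=-2$, the periodic points
are described by fractions $k/(1\pm 2^n)$. We use two operations on these
fractions that do not change the irreducible component: the numerator of a
reduced fraction may be replaced by $1$ (Galois conjugation), and for suitable
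$k$ the two denominators may be exchanged (a real saddle-node bifurcation). The
smallest fraction on a component cannot be decreased by these operations, and
this forces it to be $1/(2^n+1)$. Hence there is only one component. To pass
from there to the Galois group, we replace the classification of parabolic
bifurcations by one inequality for multiple roots.

Several ingredients are known. The expansion at infinity in
Lemma~\ref{Lem:Rational} is standard \cite[Lemma~1]{Mo1}, and Doyle and Poonen
\cite{DP} use it for the same purpose as we do. Buff, Epstein and Koch
\cite{BEK} also reach irreducibility over $\C$ through irreducibility over $\Q$,
for other dynamical curves. The pairing of real orbits in
Proposition~\ref{Prop:Partners} is familiar from kneading theory \cite{MT} and
from the continuation of orbits out of a horseshoe \cite{YA}; Sannami and
Yokoyama \cite{SY} establish it for general $C^1$ unimodal families. We prove
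the case that we need directly. Generating the group by transpositions of orbits
and one rotation follows \cite[Section~7]{Sch}. What we believe to be new is the
descent in Theorem~\ref{Thm:Irreducible}, which combines the real pairing with
cyclotomic conjugation.

\section{Background}
\label{Sec:Background}

For $n\ge1$, let $Q_n(c,z):=p_c^{\circ n}(z)-z$. We view this as a monic
polynomial in $z$ of degree $2^n$.

\begin{lemma}[Factors Have Rational Coefficients]
\label{Lem:Rational}
The polynomial $Q_n$ is separable over $\C(c)$, and all its monic factors over
$\C(c)$ belong to $\Q[c,z]$.
\end{lemma}

\begin{proof}
Embed $\C(c)$ into the field $\C((u))$ of formal Laurent series by $c=-u^{-2}$.
With $z_i=y_i/u$, the equations $z_{i+1}=z_i^2+c$ for a periodic orbit become
\[
y_i^2=1+uy_{i+1}\qquad(i\in\Z/n\Z).
\]
For $u=0$ they have the $2^n$ solutions $y_i=\pm1$, each with invertible
Jacobian matrix $\operatorname{diag}(2y_i)$. By the formal implicit function
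theorem, these extend to $2^n$ solutions over $\Q[[u]]$. A solution is determined
by $y_0$, so $Q_n$ has $2^n$ distinct roots in $\Q((u))$. The coefficients of a
monic factor thus lie in $\Q((u))$. They also lie in $\C[c]$ by Gauss' lemma,
hence in $\Q[c]$.
\end{proof}

The roots of exact period $n$ form a Galois invariant set, so they are the roots
of a monic factor $P_n\in\Q[c,z]$, and $Q_n=\prod_{m|n}P_m$. In particular,
$P_nQ_m$ divides $Q_n$ for every proper divisor $m$ of $n$. For each $c\in\C$,
this gives:
\begin{equation}
\label{Eq:Lower}
\begin{gathered}
\text{a root of $P_n(c,\cdot)$ whose exact period is less than $n$}\\
\text{is a multiple root of $Q_n(c,\cdot)$.}
\end{gathered}
\end{equation}

Let $X_n$ be the set of parameters for which $P_n(c,\cdot)$ has only simple
roots; its complement is finite. For $c\in X_n$, these roots are precisely the
points of exact period $n$. (If a root $z$ had period $m<n$, then for generic
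$c'\to c$ two distinct roots $z'$ and $p_{c'}^{\circ m}(z')$ would tend to $z$.)
We use the classical fact that the Galois group $G_n$ of $P_n$ over $\C(c)$
equals the group of permutations of the roots obtained by analytic continuation
along loops in $X_n$; see for instance \cite[Section~I]{Ha}. So $G_n$ is
generated by small loops around the points of $\C\setminus X_n$, joined to a
base point.

The only result that we take from complex dynamics is the following; see
\cite[\S10, in particular Theorem~10.15]{Mi}. It is not used before
Section~\ref{Sec:Galois}.

\begin{theorem}[Fatou's Theorem on Parabolic Basins]
\label{Thm:Fatou}
Let $g$ be a complex polynomial of degree at least $2$, and let $w$ be a root of
$g(z)-z$ of multiplicity $r+1\ge2$. Then there are $r$ disjoint open subsets of
$\C$, the basins of $w$, on which the iterates of $g$ converge to $w$. Each of
them is mapped into itself by $g$ and contains a critical point of $g$.
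\end{theorem}

\section{Periodic Points of the Tent Map}
\label{Sec:Tent}

For $t\in[-1,1]$, put
\[
x(t):=2\sin(\pi t/2)\qquad\text{and}\qquad T(t):=2|t|-1 .
\]
The function $x$ is odd and strictly increasing, and
\[
p_{-2}(x(t))=-2\cos(\pi t)=x(T(t)).
\]
So $x$ conjugates the tent map $T$ to the Chebyshev polynomial $p_{-2}$ on
$[-2,2]$. The point $0$ is not periodic, since $0\mapsto-1\mapsto1\mapsto1$.
Every fixed point $t$ of $T^{\circ n}$ therefore has an \emph{itinerary}
$(\eps_0,\dots,\eps_{n-1})\in\{\pm1\}^n$, where $\eps_i$ is the sign of
$T^{\circ i}(t)$.

\begin{lemma}[Itineraries and Fractions]
\label{Lem:Tent}
Every word $(\eps_0,\dots,\eps_{n-1})\in\{\pm1\}^n$ is the itinerary of exactly
one fixed point $t$ of $T^{\circ n}$. It has the form
\[
t=k/M\qquad\text{with}\qquad M=1-\eps_0\cdots\eps_{n-1}2^n ,
\]
where $k$ is an integer that does not depend on $\eps_0$. If $n\ge2$, then
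$k\equiv M\equiv1\pmod 4$.
\end{lemma}

\begin{proof}
The affine map $T_\eps(t):=2\eps t-1$ agrees with $T$ on the half of $[-1,1]$
with sign $\eps$, and it maps this half onto $[-1,1]$. A point with the given
itinerary must be the unique fixed point of
\[
L:=T_{\eps_{n-1}}\circ\dots\circ T_{\eps_0},\qquad
L(t)=\eps_0\cdots\eps_{n-1}2^n\,t+k .
\]
Conversely, this fixed point lies in $[-1,1]$ because $L^{-1}$ maps $[-1,1]$
into itself. It has the given itinerary because each $T_\eps^{-1}$ maps $[-1,1]$
to the half with sign $\eps$. The claims about $k=L(0)$ hold because both maps
$T_\eps$ send $0$ to $-1$, and they send odd integers to integers congruent to
$1$ modulo $4$.
\end{proof}

It follows that the $2^n$ numbers $x(t)$ with $T^{\circ n}(t)=t$ are all the
roots of $Q_n(-2,\cdot)$, and that these roots are simple. Moreover, $T$ shifts
itineraries cyclically, so $t$ has exact period $n$ if and only if no
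non-trivial cyclic shift preserves its itinerary.

\begin{definition}[Partner]
\label{Def:Partner}
The \emph{partner} $t'$ of a fixed point $t=k/M$ of $T^{\circ n}$ is the fixed
point of $T^{\circ n}$ whose itinerary differs from that of $t$ exactly in the
entry $\eps_0$. Thus $t'=k/M'$, where $\{M,M'\}=\{1+2^n,1-2^n\}$.
\end{definition}

Let $n\ge2$. Cancelling $\pm\gcd(k,M)$ from $k/M$, we can write $t=a/q$ with
coprime integers $a\equiv q\equiv1\pmod4$. We call this the \emph{reduced form}
of $t$; both $a$ and $q$ may be negative.

\begin{lemma}[Cyclotomic Conjugates]
\label{Lem:Conjugates}
If $a/q$ is in reduced form, then $x(a/q)$ and $x(1/q)$ have the same minimal
polynomial over $\Q$.
\end{lemma}

\begin{proof}
The integer $b:=(q-a)/4$ is coprime to $q$, and $x(a/q)=2\cos(2\pi b/q)$. Hence
$x(a/q)=\zeta+\zeta^{-1}$ for a primitive $|q|$-th root of unity $\zeta$, and
the same is true of $x(1/q)$. All these roots of unity are conjugate over $\Q$,
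because cyclotomic polynomials are irreducible.
\end{proof}

\section{Real Bifurcations and Irreducibility}
\label{Sec:Irreducible}

As $c$ increases from $-2$ to $1$, all periodic points leave the real line. The
roots of a real factor of $P_n$ can only leave in pairs, and we now identify
some of these pairs.

\begin{proposition}[Partners Belong to the Same Factor]
\label{Prop:Partners}
Suppose that $t$ and its partner $t'$ both have exact period $n\ge2$, and that
$|T^{\circ i}(t)|>|t|$ for $0<i<n$. If a monic factor $A\in\R[c,z]$ of $P_n$
vanishes at $(-2,x(t))$, then it vanishes at $(-2,x(t'))$.
\end{proposition}

\begin{proof}
Let $(\eps_0,\dots,\eps_{n-1})$ be the itinerary of $t$. Write
$z_i:=p_c^{\circ i}(z)$ and define
\[
U:=\{(c,z)\in\R^2\colon \eps_iz_i>|z|\text{ for }0<i<n\},\qquad
Z:=U\cap\{A=0\}.
\]
The set $U$ is open, and $(-2,x(t))\in Z$.

We claim that $Z$ is closed in $\R^2$. Suppose that $(c,z)$ is in the closure of
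$Z$ but not in $Z$. Then $A(c,z)=0$ and $\eps_iz_i\ge|z|$ for $0<i<n$, with
equality for some index $j$. This gives $z_{j+1}=z_1$, so the periodic point $z$
has exact period $m<n$. By \eqref{Eq:Lower} it is a multiple root of
$Q_n(c,\cdot)$, which means that $2^nz_0\cdots z_{n-1}=1$. So no $z_i$ vanishes,
and the signs of $z_0,\dots,z_{n-1}$ form one of the two words
$(\pm1,\eps_1,\dots,\eps_{n-1})$. This word is preserved by the cyclic shift by
$m$. But it is the itinerary of $t$ or of $t'$, and these have exact period $n$.
This contradiction proves the claim.

For $c\in\R$, let $\nu(c)$ be the number of roots $z$ of $A(c,\cdot)$ with
$(c,z)\in Z$, counted with multiplicity. We show that the parity of $\nu$ is
locally constant. When $c$ moves slightly away from $c_0\in\R$, non-real roots
stay non-real. A real root $w$ of multiplicity $e$ splits into $e$ nearby roots,
of which an even number are non-real. If $(c_0,w)\in Z$, then all the real ones
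are counted by $\nu(c)$, because $U$ is open. If $(c_0,w)\notin Z$, then none of
them is counted, because $Z$ is closed. Hence $\nu(c)\equiv\nu(c_0)\pmod 2$.

We have $\nu(1)=0$, since $z^2+1>z$ on $\R$. Therefore $\nu(-2)$ is even. The
roots of $A(-2,\cdot)$ are simple, so $Z$ contains a point $(-2,x(s))$ with
$s\ne t$. The itinerary of $s$ ends in $\eps_1,\dots,\eps_{n-1}$, and thus
$s=t'$.
\end{proof}

\begin{theorem}[Irreducibility]
\label{Thm:Irreducible}
For every $n\ge1$, the polynomial $P_n$ is irreducible over $\C(c)$.
\end{theorem}

\begin{proof}
This is clear for $P_1=z^2-z+c$ and $P_2=z^2+z+1+c$, so let $n\ge3$. Let $A$ be
a monic irreducible factor of $P_n$. By Lemma~\ref{Lem:Rational} we have
$A\in\Q[c,z]$. The finite set
\[
S:=\{t\in[-1,1]\colon A(-2,x(t))=0\}
\]
is non-empty, and by \eqref{Eq:Lower} all its points have exact period $n$.
Lemma~\ref{Lem:Conjugates} shows:
\begin{equation}
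\label{Eq:Numerator}
\text{if $a/q\in S$ is in reduced form, then $1/q\in S$.}
\end{equation}

Choose $t\in S$ with least absolute value. Write $t=k/M$ as in
Lemma~\ref{Lem:Tent}, and let $t'=k/M'$ be its partner. By \eqref{Eq:Numerator},
the reduced form of $t$ is $1/q$ for some $q$, so $k$ divides $M$. Since $M$ and
$M'$ are coprime, $k/M'$ is already in reduced form.

We check the hypotheses of Proposition~\ref{Prop:Partners}. By
Lemma~\ref{Lem:Tent}, a point of period less than $n$ has a denominator of
absolute value at most $2^{n-1}+1<2^n-1\le|M'|$. So $t'$ has exact period $n$.
For $0<i<n$, the point $T^{\circ i}(t)$ is a non-zero integer multiple of
$1/q=t$. It is not $\pm t$, as this would give $T^{\circ(i+1)}(t)=T(t)$. So
$|T^{\circ i}(t)|>|t|$.

The proposition now gives $k/M'\in S$, and \eqref{Eq:Numerator} gives
$1/M'\in S$. By the choice of $t$ we have $|k/M|\le|1/M'|$, that is,
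\[
|k|\cdot|M'|\le|M| .
\]
Since $\{|M|,|M'|\}=\{2^n+1,2^n-1\}$ and $k\equiv1\pmod4$, this forces $k=1$ and
$M=2^n+1$. Thus every irreducible factor of $P_n$ vanishes at $c=-2$,
$z=x(1/(2^n+1))$. This is a simple root of $P_n(-2,\cdot)$, so there is only one
such factor.
\end{proof}

For example, the points of exact period $n=6$ have the reduced denominators
$13$, $21$, $-63$ and $65$, so $P_6(-2,\cdot)$ has four irreducible factors over
$\Q$. Writing $\sim$ for conjugation and $\leftrightarrow$ for partners, they
are joined as follows:
\[
\frac1{13}=\frac5{65}\leftrightarrow\frac5{-63}\sim\frac1{-63}
\leftrightarrow\frac1{65},
\qquad
\frac1{21}=\frac{-3}{-63}\leftrightarrow\frac{-3}{65}\sim\frac1{65}.
\]

\section{Permutations and Galois Groups}
\label{Sec:Galois}

The roots of $P_n$ form $N_n:=(\deg_zP_n)/n$ orbits. A permutation of the roots
that commutes with $p_c$ permutes these orbits. If it preserves every orbit, it
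acts on each as a power of $p_c$, which we call a \emph{rotation} of the orbit.
We can now state the main theorem.

\begin{theorem}[The Galois Group of Periodic Points]
\label{Thm:Main}
Let $n\ge1$. Then $P_n$ is irreducible in $\C[c,z]$, and a permutation of its
roots belongs to $G_n$ if and only if it commutes with $p_c$. Equivalently,
every such permutation of the points of exact period $n$ is realized by analytic
continuation along a loop in $X_n$. The action on the set of orbits gives an
exact sequence
\[
1\longrightarrow(\Z/n\Z)^{N_n}\longrightarrow G_n\longrightarrow S_{N_n}
\longrightarrow1 .
\]
\end{theorem}

We begin with a bound on the number of periodic points that can collide at one
parameter.

\begin{lemma}[Few Multiple Roots]
\label{Lem:Few}
Let $c\in\C$, and let $r_1+1,\dots,r_\ell+1$ be the multiplicities of the
multiple roots of $Q_n(c,\cdot)$. Then $r_1+\dots+r_\ell\le n$.
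\end{lemma}

\begin{proof}
Theorem~\ref{Thm:Fatou} for $g=p_c^{\circ n}$ gives $r_1+\dots+r_\ell$ disjoint
basins. Each contains a critical point of $g$ together with its image. But $g$
has at most $n$ critical values, namely $p_c(0),\dots,p_c^{\circ n}(0)$.
\end{proof}

\begin{proposition}[All Permutations of Orbits]
\label{Prop:Orbits}
The homomorphism $G_n\to S_{N_n}$ is surjective.
\end{proposition}

\begin{proof}
A small loop around $c_0\in\C\setminus X_n$ can move only those roots that tend
to multiple roots of $Q_n(c_0,\cdot)$ as $c\to c_0$. By Lemma~\ref{Lem:Few},
there are at most $\sum(r_j+1)\le2\sum r_j\le2n$ of them. If the loop does not
preserve an orbit, it moves all $n$ points of that orbit. So it acts on the set
of orbits as the identity or as a transposition.

The image of $G_n$ is thus generated by transpositions, and it is transitive by
Theorem~\ref{Thm:Irreducible}. These transpositions are then the edges of a
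connected graph on the set of orbits, so they generate $S_{N_n}$.
\end{proof}

\begin{lemma}[Rotation of a Single Orbit]
\label{Lem:Rotation}
For $n\ge2$, some element of $G_n$ acts as an $n$-cycle on one orbit and fixes
all other roots of $P_n$.
\end{lemma}

\begin{proof}
Let $\alpha_0:=e^{2\pi i/n}/2$ and $c_0:=\alpha_0-\alpha_0^2$. Since
$2\alpha_0\ne1$, the equation $c=\alpha-\alpha^2$ makes the fixed point $\alpha$
of $p_c$ a local coordinate near $c_0$. Write
\[
Q_n(\alpha-\alpha^2,z)=(z-\alpha)H(\alpha,z),
\qquad\text{so that}\qquad H(\alpha,\alpha)=(2\alpha)^n-1 .
\]
Let $r\ge1$ be the order of the zero of $H(\alpha_0,\cdot)$ at $\alpha_0$. For
$c\ne c_0$ close to $c_0$, the polynomial $Q_n(c,\cdot)$ has $r$ distinct roots
near $\alpha_0$ besides $\alpha$, and $p_c$ permutes them by continuity. They
have exact period $n$: for $0<m<n$ we have $(2\alpha_0)^m\ne1$, so $\alpha$ is
the only root of $Q_m(c,\cdot)$ near $\alpha_0$. Hence $r\ge n$. By
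Lemma~\ref{Lem:Few}, $r=n$ and all roots of $Q_n(c_0,\cdot)$ other than
$\alpha_0$ are simple. So our $r$ points form one orbit, and a small loop around
$c_0$ fixes all other roots.

At $(\alpha_0,\alpha_0)$ we have $\partial H/\partial z=0$ because $r\ge2$.
Differentiating $H(\alpha,\alpha)$ then shows that
$\partial H/\partial\alpha=2n(2\alpha_0)^{n-1}\ne0$ at this point. The curve
$H=0$ is therefore locally a graph
\[
\alpha=\alpha_0+\beta(z-\alpha_0)^n+\dots\qquad\text{with }\beta\ne0,
\]
and the loop acts as an $n$-cycle on its $n$ points over $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Since $P_n$ is monic in $z$, irreducibility is Theorem~\ref{Thm:Irreducible}.
Every element of $G_n$ commutes with $p_c$, because $p_c$ is defined over
$\C(c)$. By Lemma~\ref{Lem:Rotation}, $G_n$ contains all $n$ rotations of one
orbit, extended by the identity on the other orbits (for $n=1$ this is trivial).
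By Proposition~\ref{Prop:Orbits}, conjugation in $G_n$ gives the same for every
orbit. So $G_n$ contains the group $(\Z/n\Z)^{N_n}$ of all independent rotations
and maps onto $S_{N_n}$. It thus contains every permutation that commutes with
$p_c$. The statement about loops follows from the description of $G_n$ in
Section~\ref{Sec:Background}.
\end{proof}

\begin{remark}
The earlier methods give additional information that ours does not. External
rays identify which two orbits are exchanged at a given parameter, and they
apply to $z^d+c$ for all $d\ge2$ \cite{LS,GO}. Our descent uses that the family
contains a Chebyshev polynomial, and this is special to $d=2$.
\end{remark}

\end{document}
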